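\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lD}{\lambda^{\mathrm D}}
\newcommand{\lN}{\lambda^{\mathrm N}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}

\begin{document}

\title{A short proof that the Lifshitz tail governs quenched survival among random traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle diffuses in a stationary field of traps. Fukushima showed that a Lifshitz
tail of the integrated density of states yields almost sure upper and lower bounds on
its survival probability. We give a short, self-contained proof of both bounds, for
Brownian motion and the simple random walk at once. The main simplification is in the
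lower bound, which we reduce to the inequalities of Poincar\'e, Jensen and Chebyshev.
As a by-product, that bound needs only a polynomial moment of the potential and
decorrelation of pairs of boxes.
\end{abstract}

\section{Introduction and main results}\label{intro}

This note concerns a Brownian motion on $\R^d$, or a continuous time simple random walk
on $\Z^d$, which is killed by randomly placed traps. Background on the model can be
found in the book of Sznitman~\cite{Szn98} and in the survey~\cite{ADS}.

The model is governed by the random Schr\"odinger operator
\[
  H_\omega=-\kappa\Delta+V_\omega ,
\]
where $\kappa>0$ and the killing rate $(V_\omega,\P)$ is a nonnegative random field
whose law is invariant under the shifts by $\Z^d$. On the lattice,
$\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. If $(X_t,P_x)$ is the process with generator
$\kappa\Delta$, then the particle survives until time $t$ with probability
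\[
  u_\omega(t,x)=E_x\Bigl[\exp\Bigl\{-\int_0^tV_\omega(X_s)\,ds\Bigr\}\Bigr].
\]
The $\P$-average of $u_\omega$ is classically linked to the integrated density of
states by Tauberian theorems~\cite{Nak77,Pas77}. Fukushima~\cite{Fuk09} found that the
integrated density of states also controls the \emph{quenched}, that is, almost sure,
behavior. Our purpose is to prove his two theorems by a shorter and more elementary
argument.

We treat the two settings together. On the lattice, a subset of $\R^d$ stands for the
set of its lattice points, integrals are sums, and $\int_A|\nabla f|^2$ is the sum of
the squared increments of $f$ along the edges with both ends in $A$. We write $|x|$ for
the maximum norm, $|A|=\int_A1$, and $Q_R=(-R,R)^d$.

\begin{ass}\label{Kato}
On $\R^d$, the potential $V_\omega$ is almost surely in the local Kato class
(see~\cite{CL90,Szn98}).
\end{ass}

\noindent
This serves only to make the usual framework available: the spectrum in a box is
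discrete and measurable in $\omega$, and the Feynman--Kac formula holds, both in the
whole space and with killing outside a box. Put
\[
  \cE_A(f)=\int_A\bigl(\kappa|\nabla f|^2+V_\omega f^2\bigr),
\]
and let $\cE$ be the same form on the whole space. The Neumann eigenvalues $\lN_j(A)$
of a box $A$ are those of $\cE_A$. The Dirichlet eigenvalues $\lD_j(A)$ are those of
$\cE$ restricted to functions that vanish outside $A$. The integrated density of states
is the limit
\begin{equation}\label{IDS}
  N(\lambda)=\lim_{R\to\infty}\frac1{(2R)^d}\,
  \E\bigl[\#\{j:\lD_j(Q_R)\le\lambda\}\bigr].
\end{equation}

Throughout, $\phi$ is a regularly varying function with index $L>0$ and $\psi$ is its
asymptotic inverse. The first result is the upper bound.

\begin{thm}[{\cite[Theorem 1]{Fuk09}}]\label{thm-upper}
Let Assumption~\ref{Kato} hold, and let
\begin{equation}\label{ass-upper}
  N(\lambda)\le\exp\{-\phi(1/\lambda)(1+o(1))\}\quad\text{as }\lambda\to0 .
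\end{equation}
Then $\P$-almost surely, for every $x$,
\[
  u_\omega(t,x)\le\exp\Bigl\{-\frac{t}{\psi(d\log t)}(1+o(1))\Bigr\}
  \quad\text{as }t\to\infty .
\]
\end{thm}

The lower bound calls for two more hypotheses.

\begin{ass}[Moment]\label{moment}
$\E\bigl[\sup_{x\in[0,1]^d}V_\omega(x)^d\bigr]<\infty$.
\end{ass}

\begin{ass}[Pair correlation]\label{correlation}
There are $\beta,r_0>0$ with the following property. If $\lambda>0$, $r\ge r_0$, and
$A_1,A_2$ are boxes of diameter less than $r$ at distance more than $r$, then the
events $E_i=\{\lN_1(A_i)\le\lambda\}$ satisfy
\[
  |\P(E_1\cap E_2)-\P(E_1)\P(E_2)|\le\exp\{-r^\beta\}.
\]
\end{ass}

\begin{thm}[{cf.~\cite[Theorem 2]{Fuk09}}]\label{thm-lower}
Let Assumptions~\ref{Kato}--\ref{correlation} hold, and let
\begin{equation}\label{ass-lower}
  N(\lambda)\ge\exp\{-\phi(1/\lambda)(1+o(1))\}\quad\text{as }\lambda\to0 .
\end{equation}
Then there is a constant $c_1=c_1(d,L)>1$ such that $\P$-almost surely, for every $x$,
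\[
  u_\omega(t,x)\ge\exp\Bigl\{-\frac{c_1t}{\psi(d\log t)}(1+o(1))\Bigr\}
  \quad\text{as }t\to\infty .
\]
\end{thm}

\begin{rem}
The hypotheses of~\cite{Fuk09} imply ours. There, $\sup_{[0,1]^d}\exp\{V_\omega^\alpha\}$
is assumed integrable for some $\alpha>0$, and decorrelation is assumed for any number
$n$ of boxes. Assumption~\ref{correlation} is the case $n=2$. In that case it makes no
difference whether the condition is imposed on the events $E_i$, as it is stated
in~\cite{Fuk09}, or on their complements, to which it is applied there.
\end{rem}

We close the introduction by placing the argument among earlier ones, beginning with the
history. Quenched asymptotics were first obtained by Sznitman~\cite{Szn93} for
Poissonian traps, and then on the lattice by Antal~\cite{Ant95} and by Biskup and
K\"onig~\cite{BK01}. The approach of~\cite{Fuk09} removed the localization step from
their upper bounds. It was later used for heavy tailed potentials in~\cite{Fuk11}, and
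its upper bound was carried over to L\'evy processes by Kaleta and
Pietruska-Pa{\l}uba~\cite{KP20}; see also Chen and Wang~\cite{CW22}. The lower bounds
in these three papers are for Poissonian potentials. For the general
Theorem~\ref{thm-lower}, the only earlier proof we know is that of~\cite{Fuk09}.

We now turn to the methods. For Theorem~\ref{thm-upper} we follow the plan
of~\cite{Fuk09} and claim no new idea, only two economies. The sup-norm estimate for
Schr\"odinger semigroups used there is replaced by the boundedness of the density of
$X_1$, much as in~\cite[Lemma 3.1]{KP20}. Also, the Borel--Cantelli lemma is indexed by
the energy rather than the time, so that no interpolation is needed.

The real saving is in Theorem~\ref{thm-lower}, which accounts for most of the proof
in~\cite{Fuk09}. We keep the strategy of~\cite{Szn93,Fuk09}, in which the particle goes
to a favorable box and stays there. In~\cite{Fuk09} it is carried out with Weyl's
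asymptotics, an iteration of the mixing hypothesis over $t^{d-o(1)}$ boxes, sup-norm
bounds for Neumann and Dirichlet eigenfunctions, a Gaussian lower bound for the
Dirichlet heat kernel, and a travel time tuned to $\alpha$, $\beta$ and $L$. Three
observations remove all of these.
\begin{itemize}
\item In a box whose spectral gap is a large multiple of the energy, the Poincar\'e
inequality bounds the number of low eigenvalues by one and also makes the ground state
nearly constant. The minimum of the ground state and a cutoff is then a \emph{bounded}
test function, to which Jensen's inequality applies directly.
\item A second moment bound suffices to find a favorable box.
\item Since $c_1$ is unspecified, we may look for this box well within distance
$\sqrt t$. The particle can then afford to reach it in \emph{one unit of time}. This
costs only a factor depending on $d$ and $L$ in $c_1$.
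\end{itemize}
The individual tools are classical. Neumann bracketing combined with the spectral gap
comes from the proofs of Lifshitz tails in~\cite{KM83,Sim85}. Lower bounds on the
semigroup by Jensen's inequality are familiar from the theory of the density of states,
as in~\cite{Pas77}. Spatial integrals of the Feynman--Kac functional are also the
intermediate quantity in the lower bound of~\cite{CW22}.

\section{Proof of the upper bound}\label{upper}

We drop $\omega$ from the notation. The letter $C$ denotes constants which depend only
on $d$ and $\kappa$ and may change from line to line.

Both proofs work with the energies
\[
  \mu_k=1/\psi(k),\qquad k\in\N .
\]
Recall from \cite[Theorems 1.5.2 and 1.5.12]{BGT87} that $\phi(\psi(s))\sim s$, that
$\psi$ is regularly varying with index $1/L$, and that consequently
\begin{equation}\label{RV}
  \mu_k\sim\frac{b^{-1/L}}{\psi(d\log t)}
  \quad\text{whenever }k\sim b\,d\log t\text{ with }b>0 .
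\end{equation}
Thus \eqref{ass-upper} gives $N(\mu_k)\le e^{-k(1+o(1))}$, and \eqref{ass-lower} gives
the reverse inequality. Since $t/\psi(d\log t)=t^{1-o(1)}$, factors
$\exp\{O(t^\gamma)\}$ with $\gamma<1$ do not affect either theorem, and neither does
replacing $t$ by $t+1$.

The following consequence of superadditivity is standard.

\begin{lem}\label{lem-D}
For $R\in\N$ and $\lambda>0$, we have $\P(\lD_1(Q_R)\le\lambda)\le(2R)^dN(\lambda)$.
\end{lem}

\begin{proof}
The cube $Q_{mR}$ contains $m^d$ disjoint integer translates of $Q_R$, and on the
lattice no edge joins two of them. Their Dirichlet ground states are therefore
orthogonal both in $L^2$ and for $\cE$. By the min-max principle,
$\#\{j:\lD_j(Q_{mR})\le\lambda\}$ is at least the number of translates with
$\lD_1\le\lambda$. Take expectations and let $m\to\infty$ in~\eqref{IDS}.
\end{proof}

Fix $a>1$ and put $R_k=\lceil e^{k/(ad)}\rceil$. Then $\sum_kR_k^dN(\mu_k)<\infty$, so
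by Lemma~\ref{lem-D} and the Borel--Cantelli lemma, almost surely
$\lD_1(Q_{R_k})>\mu_k$ for all large $k$.

For large $t$, take $k=\lceil a^2d\log t\rceil$, so that $t^a\le R_k\le4t^a$. Let
$\tau$ be the exit time from $Q=Q_{R_k}$. The submartingales
$\exp\{\pm(X^i_s-x^i)\}$ have mean at most $e^{2\kappa s}$, so Doob's inequality gives
\[
  P_x(\tau\le t+1)\le2d\,e^{2\kappa(t+1)+|x|-R_k}\le e^{-t}.
\]
The function $v(y)=E_y[\exp\{-\int_0^tV(X_s)\,ds\};\tau>t]$ is the image of $1_Q$ under
the Dirichlet semigroup, so $\int v\le|Q|e^{-\mu_kt}$ by the spectral theorem. We ignore
the killing before time $1$ and use that $X_1$ has a bounded density:
\[
  u(t+1,x)\le P_x(\tau\le t+1)+E_x[v(X_1)]\le e^{-t}+Ct^{ad}e^{-\mu_kt}.
\]
By \eqref{RV}, $\mu_k\sim a^{-2/L}/\psi(d\log t)$. Letting $a\downarrow1$ along a
sequence proves Theorem~\ref{thm-upper}. \qed

\section{Proof of the lower bound}\label{lower}

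In this section $k$ is always large. Put
\[
  \ell=\ell_k=\Bigl\lfloor\sqrt{\kappa/(17\mu_k)}\Bigr\rfloor ,
\]
and call $A=z+[-\ell,\ell)^d$, $z\in\Z^d$, a \emph{$k$-box}. The free Neumann Laplacian
in $A$ has spectral gap $(\pi/2\ell)^2$ on $\R^d$ and $4\sin^2(\pi/4\ell)$ on $\Z^d$.
Both are at least $\ell^{-2}$. As $V\ge0$, we get the Poincar\'e inequality
\begin{equation}\label{poincare}
  \cE_A(f)\ge17\mu_k\int_A(f-\bar f)^2 ,
\end{equation}
where $\bar f$ is the mean of $f$ over $A$. We call a $k$-box \emph{good} if
$\lN_1(A)\le\mu_k$, and write $p_k$ for the probability of this event.

\begin{lem}\label{lem-N}
$p_k\ge N(\mu_k)$.
\end{lem}

\begin{proof}
Partition $[-m\ell,m\ell)^d$ into $m^d$ $k$-boxes. Let $F$ be the span of the Dirichlet
eigenfunctions in $Q_{m\ell}$ with eigenvalue at most $\mu_k$. If $\dim F$ exceeded the
number of good boxes, some nonzero $f\in F$ would have mean zero on each good box. Then
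$\cE_A(f)>\mu_k\int_Af^2$ for every box $A$ on which $f\not\equiv0$: by
\eqref{poincare} if $A$ is good, and by definition if it is not. Summing over $A$ would
give $\cE(f)>\mu_k\int f^2$, which is impossible for $f\in F$. Hence
$\E[\dim F]\le m^dp_k$, and we let $m\to\infty$ in~\eqref{IDS}.
\end{proof}

The same inequality shows that the particle survives well when started in a good box.

\begin{lem}\label{lem-stay}
There is $c_2=c_2(d)\ge1$ such that for all large $k$, every good $k$-box $A$ satisfies
\[
  \int_Au(t,y)\,dy\ge\tfrac14\,e^{-c_2\mu_kt}\quad\text{for all }t\ge0 .
\]
\end{lem}

\begin{proof}
Write $\|f\|^2=|A|^{-1}\int_Af^2$. Let $f\ge0$ be the Neumann ground state in $A$,
normalized by $\bar f=1$. By \eqref{poincare},
\[
  17\mu_k\|f-1\|^2\le|A|^{-1}\cE_A(f)\le\mu_k\|f\|^2=\mu_k\bigl(1+\|f-1\|^2\bigr).
\]
Therefore $\|f-1\|\le1/4$ and $\cE_A(f)\le2\mu_k|A|$.

Fix a smooth function $h_0:\R^d\to[0,1]$, compactly supported in $(-1,1)^d$, whose
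square has mean greater than $9/16$ on that cube. Put $h(y)=h_0((y-z)/\ell)$, where $z$
is the center of $A$. For large $k$, the cutoff $h$ vanishes within distance $1$ of
$A^c$, and $\|h\|\ge3/4$. Since $\kappa\ell^{-2}\sim17\mu_k$, we also have
$\kappa\int|\nabla h|^2\le c_3\mu_k|A|$ with $c_3=c_3(d)$.

Our test function is $g=\min(f,h)$, extended by zero outside $A$. From
$0\le h-g\le|f-1|$ we get $\|g\|\ge1/2$, that is, $\int g^2\ge|A|/4$. From $0\le g\le f$
and $|\nabla g|^2\le|\nabla f|^2+|\nabla h|^2$, which holds edge by edge on the lattice,
we get $\cE(g)\le(2+c_3)\mu_k|A|$. Now use $0\le g\le1_A$, and apply Jensen's inequality
to the spectral measure of $H$ at $g$:
\[
  \int_Au(t,y)\,dy\ge\langle g,e^{-tH}g\rangle
  \ge\langle g,g\rangle\exp\Bigl\{-t\,\frac{\cE(g)}{\langle g,g\rangle}\Bigr\}
  \ge\tfrac14\,e^{-4(2+c_3)\mu_kt}. \qedhere
\]
\end{proof}

A crude bound on the cost of reaching the box will be enough.

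\begin{lem}\label{lem-go}
Let $D\ge1$ and $|x|\le D$, and suppose that $V\le D^2$ on $\{|y|\le2D\}$. Then for all
$t\ge0$,
\[
  u(t+1,x)\ge e^{-CD^2}\int_{|y|\le D}u(t,y)\,dy .
\]
\end{lem}

\begin{proof}
On the event $G=\{\sup_{s\le1}|X_s|\le2D\}$, the killing before time $1$ costs a factor
of at least $e^{-D^2}$. By the Markov property, it suffices to show that
$P_x(G,\,X_1\in dy)\ge e^{-CD^2}dy$ for $|y|\le D$.

For Brownian motion, $X_1$ has density at least $e^{-CD^2}$ at such $y$. Moreover $G$
occurs if the bridge $X_s-(1-s)x-sX_1$ stays in $[-1,1]^d$ for $s\le1$. This event is
independent of $X_1$ and has a fixed positive probability.

The random walk follows a given shortest path from $x$ to $y$, of length $n\le2dD$, with
probability $e^{-2d\kappa}\kappa^n/n!\ge e^{-CD^2}$, and in that case $G$ occurs.
\end{proof}

It remains to find a good box. By Lemma~\ref{lem-N} and \eqref{ass-lower}, we have
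$p_k\ge3^{-k}$ for large $k$. Put $D=8^k$ and consider the $4^k$ $k$-boxes centered at
$(j2^k,0,\dots,0)$, $0\le j<4^k$. Since $\ell_k$ grows only polynomially, they lie in
$\{|y|\le D\}$, their diameters are less than $r=2^{k-1}$, and their mutual distances
exceed $r$. Let $S$ be the number of good ones. Chebyshev's inequality and
Assumption~\ref{correlation} give
\[
  \P(S=0)\le\frac{\operatorname{Var}S}{(\E S)^2}
  \le\frac{4^kp_k+16^ke^{-r^\beta}}{(4^kp_k)^2}
  \le\Bigl(\frac34\Bigr)^k+9^k\exp\bigl\{-2^{(k-1)\beta}\bigr\}.
\]
Covering by unit cubes, we also have
\[
  \P\Bigl(\sup_{|y|\le2D}V(y)>D^2\Bigr)
  \le\frac{(4D)^d}{D^{2d}}\,\E\Bigl[\sup_{[0,1]^d}V^d\Bigr].
\]
Both bounds are summable in $k$, the second by Assumption~\ref{moment}. So almost
surely, for all large $k$, there is a good $k$-box in $\{|y|\le D\}$ and
Lemma~\ref{lem-go} applies. Together with Lemma~\ref{lem-stay}, this yields
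\[
  u(t+1,x)\ge\tfrac14\exp\{-C\,64^k-c_2\mu_kt\}
  \quad\text{for all }t\ge0\text{ and }|x|\le8^k .
\]
Choose $k=\lfloor\frac15\log t\rfloor$. Then $64^k\le t^{5/6}$, while
$\mu_k\sim(5d)^{1/L}/\psi(d\log t)$ by~\eqref{RV}. This proves Theorem~\ref{thm-lower}
with $c_1=c_2(5d)^{1/L}$. \qed

\section{Examples}\label{examples}

For illustration, we recall the two applications made in~\cite{Fuk09}. In both, the
particle is a Brownian motion with $\kappa=1/2$, and the trap profile $W\ge0$ is
bounded, compactly supported and not almost everywhere zero.

\subsection{Poissonian obstacles}

Let $V_\omega=\sum_iW(\cdot-\omega_i)$, where $\{\omega_i\}$ is a Poisson point process
of intensity $\nu$. Let $B$ be the Euclidean unit ball and $\lambda_B$ the lowest
Dirichlet eigenvalue of $-\Delta/2$ in $B$. Nakao~\cite{Nak77} proved that
$\log N(\lambda)\sim-\nu|B|(\lambda_B/\lambda)^{d/2}$ as $\lambda\to0$. Hence we may take
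$\psi(s)=\lambda_B^{-1}(s/(\nu|B|))^{2/d}$, and Theorem~\ref{thm-upper} gives, almost
surely,
\[
  \limsup_{t\to\infty}\frac{(\log t)^{2/d}}{t}\log u_\omega(t,x)
  \le-\lambda_B\Bigl(\frac{\nu|B|}{d}\Bigr)^{2/d}.
\]
This is the sharp constant of~\cite{Szn93}. The supremum of $V_\omega$ over a unit cube
is at most a multiple of a Poisson variable, and distant boxes are independent. So
Theorem~\ref{thm-lower} applies as well, and gives a lower bound of the same order.

\subsection{Perturbed lattice traps}

Let $V_\omega=\sum_{q\in\Z^d}W(\cdot-q-\omega_q)$, where the $\omega_q$ are independent
with density proportional to $\exp\{-\|y\|_2^\theta\}$, $\theta>0$. The moment and
correlation hypotheses are checked in~\cite[Section 4.2]{Fuk09}. For $d\ge3$, for
instance, it is shown in~\cite{Fuk09a} that
$\log N(\lambda)\asymp-\lambda^{-d/2-\theta/d}$, where $\asymp$ means that the ratio
stays between two positive constants. The two theorems then give, almost surely,
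\[
  \log u_\omega(t,x)\asymp-t\,(\log t)^{-2d/(d^2+2\theta)}\quad\text{as }t\to\infty .
\]

\end{document}
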